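# A short proof of Terenzi's factorization theorems for fibered categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terenzi proved that morphisms of fibered categories, external tensor structures, and tensor structures on morphisms can be glued from their restrictions to smooth morphisms and closed immersions. Under localization axioms, closed inverse images can moreover be traded for direct images. We deduce all three theorems from three short lemmas, proved here in full. The idea is that a transition map $f^*F\to Ff^*$ and its mate $Ff_*\to f_*F$ are two values of a single function on arrows. The different forms of a coherence condition then come from evaluating one equation at different arrows.

## 1. Known results and what is new

The three main theorems of Terenzi [Te1] concern:

- morphisms of fibered categories (Proposition 2.6 and Theorem 3.10);
- external tensor structures (Proposition 4.3 and Theorem 5.3);
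- tensor structures on morphisms (Proposition 4.9 and Theorem 5.7).

Each has a *skeleton* half, which uses only inverse images, and a *core* half, which uses direct images along closed immersions. His proofs, modelled on Ayoub [A, §1.2] and Ivorra–Morel [IM, §4.2], expand each coherence condition into units, counits and transition maps, and then fill in the resulting diagram. The details of the second theorem are left to the reader.

The skeleton halves can also be deduced from Zheng's much more general gluing theorem for pseudofunctors [Z]. That theorem extends results of Deligne [D] and Ayoub, and is proved using double categories and 2-categories of paths. I know of no proof of the core halves other than Terenzi's.

What is new here is the proof. It is simpler in three ways.

1. **Coherence conditions are evaluated rather than expanded.** The two long diagram chases proving [Te1, Theorem 3.10] become the two displayed lines in the proof of Lemma 2(iii). The separate chases for compatibility with adjunction [Te1, Lemmas 1.7, 1.9, 1.13] also disappear.
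2. **Only ordinary functors are glued.** This is done once, for the first two theorems together. The third theorem needs no gluing.
3. **Less triangulated input is needed.** We use neither the functorial localization triangle nor smooth base change for closed direct images [Te1, Lemma 3.6(3),(4)]. The cone of a single morphism suffices.

The ingredients have precedents. Lemma 1 is the factorization argument of Deligne and Terenzi, stated for ordinary functors. The vanishing arguments in Lemma 3 follow [A, §1.4.4] and [Te1, Lemma 3.7]. Treating an external product as a morphism in two variables is suggested in the introduction of [Te1]. For mates, see [KS]. Total categories are due to Grothendieck [G]; for their use with tensor products, base change and mates, see [S], [CM, §4.1] and [HHLN]. No theorem from these papers is used below.

## 2. Statement

Let $\mathcal S$ be a category with two subcategories, each containing all isomorphisms, whose morphisms are called *smooth* and *closed*. We assume [Te1, Hypothesis 2.1]:

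- **(H1)** Pullbacks of smooth morphisms exist and are smooth. The pullback of a closed morphism along a smooth one is closed.
- **(H2)** If $gz$ is closed, then $z$ is closed.
- **(H3)** Every morphism factors as $pt$, with $t$ closed and $p$ smooth.

A *mixed square* is a commutative square $zq=ph$ with $z,h$ closed and $p,q$ smooth:

$$
\begin{array}{ccc}
Q&\xrightarrow{\ h\ }&P\\
{\scriptstyle q}\downarrow&&\downarrow{\scriptstyle p}\\
Z&\xrightarrow{\ z\ }&S.
\end{array}
$$

A *fibered category* is a normalized contravariant pseudofunctor to categories. We write $f_\#$ and $f_*$ for the left and right adjoints of $f^*$ when they exist, taking $\mathrm{id}_\#=\mathrm{id}_*=\mathrm{id}$. The unit and counit of $f^*\dashv f_*$ are $\eta$ and $\epsilon$. As in [Te1], we suppress the canonical isomorphisms $(gf)^*\cong f^*g^*$ and $(gf)_*\cong g_*f_*$, and the object at which a natural transformation is evaluated.

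### Structures, skeleta and cores

Let $M,N$ be fibered categories over a base satisfying (H1)–(H3). Let $F$ be a family of functors $F_S:M(S)\to N(S)$.

A *structure* on $F$ is a family of natural isomorphisms $\theta_f:f^*F\to Ff^*$ such that

$$\theta_{gf}=\theta_f\circ f^*\theta_g. \tag{1}$$

A *smooth structure* is such a family defined only for smooth morphisms, and a *closed structure* is defined likewise. A *skeleton* is a smooth structure and a closed structure such that, for every mixed square,

$$\theta_q\circ q^*\theta_z=\theta_h\circ h^*\theta_p. \tag{E}$$

Here $\theta_p,\theta_q$ belong to the smooth structure and $\theta_z,\theta_h$ to the closed one.

Now suppose that, in both $M$ and $N$, the adjoint $p_\#$ exists for smooth $p$ and $z_*$ exists for closed $z$. A structure, or a smooth structure, is *adjointable* if the maps $p_\#F\to Fp_\#$ induced by $\theta_p^{-1}$ are invertible for all smooth $p$.

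A *direct structure* is a family of natural isomorphisms $\bar\theta_z:Fz_*\to z_*F$, for closed $z$, such that

$$\bar\theta_{gf}=g_*\bar\theta_f\circ\bar\theta_g. \tag{2}$$

Transformations $\theta_f$ and $\bar\theta_f$, not necessarily invertible, are *mates* if

$$\bar\theta_f=f_*(F\epsilon\circ\theta_f)\circ\eta,\qquad \theta_f=\epsilon\circ f^*(\bar\theta_f\circ F\eta). \tag{3}$$

For a mixed square, let $\beta:p^*z_*\to h_*q^*$ be the base change map. It is adjoint to $q^*\epsilon:h^*p^*z_*=q^*z^*z_*\to q^*$.

A *core* is an adjointable smooth structure together with a direct structure, subject to two conditions. First, for every Cartesian mixed square,

$$h_*\theta_q\circ\beta\circ p^*\bar\theta_z=\bar\theta_h\circ F\beta\circ\theta_p. \tag{C′}$$

Second, for every mixed square with $z=\mathrm{id}$,

$$\theta_q=\theta_h\circ h^*\theta_p, \tag{T}$$

where $\theta_h$ is the mate of $\bar\theta_h$.

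### The two cases

Let $H,H_1,H_2$ be fibered categories over $\mathcal S$.

**Case I.** The base is $\mathcal S$, and $F=R$ is a family of functors $H_1(S)\to H_2(S)$. A structure makes $R$ a morphism of fibered categories.

**Case II.** The category $\mathcal S$ has binary products. The base is $\mathcal S\times\mathcal S$, with smooth and closed morphisms defined componentwise, so it satisfies (H1)–(H3). We take

$$M(S_1,S_2)=H(S_1)\times H(S_2),\qquad N(S_1,S_2)=H(S_1\times S_2),\qquad F=\boxtimes .$$

Write $m=\theta^{-1}$ and $\bar m=\bar\theta$. Then structures, skeleta and cores are Terenzi's external tensor structures, skeleta and cores. Section 7 discusses the conventions involved in this identification.

### The localic setting

The *localic setting* adds the following assumptions [Te1, Hypothesis 3.1 and Definition 3.4].

The category $\mathcal S$ has an initial object $\emptyset$. Every closed $z:Z\to S$ has a *complement*: a smooth monomorphism $u:U\to S$ through which a morphism $T\to S$ factors exactly when $Z\times_ST=\emptyset$.

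The fibered categories $H,H_1,H_2$ are triangulated and satisfy:

- **(L1)** The fibre over $\emptyset$ is zero.
- **(L2)** For smooth $p$, the adjoint $p_\#$ exists, and the base change map $p'_\#f'^*\to f^*p_\#$ of every pullback of $p$ is invertible.
- **(L3)** For closed $z$, the adjoint $z_*$ exists and is fully faithful.
- **(L4)** For closed $z$ with complement $u$, the pair $(z^*,u^*)$ is conservative.

The functors $R$ are exact, and $\boxtimes$ is exact in each variable. When $\boxtimes$ is present, products of closed morphisms are understood to be closed, as the definition of a tensor core presupposes. Products of smooth morphisms are smooth by (H1). In this setting Terenzi calls adjointable structures *localic*.

**Theorem (Terenzi).**

**(a)** *In Cases I and II, restriction is a bijection from structures to skeleta.*

**(b)** *In the localic setting, in Cases I and II, restricting and taking mates along closed morphisms is a bijection from adjointable structures to cores.*

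**(c)** *Let $(R,\theta):H_1\to H_2$ be a morphism, and let $(\boxtimes_j,m_j)$ be an external tensor structure on $H_j$. Let*

$$\rho:RA_1\boxtimes_2RA_2\to R(A_1\boxtimes_1A_2)$$

*be a family of natural isomorphisms. Then $\rho$ is an external tensor structure on $R$, meaning that*

$$Rm_1\circ\rho\circ(\theta\boxtimes_2\theta)=\theta\circ(f_1\times f_2)^*\rho\circ m_2 \tag{4}$$

*for all pairs $(f_1,f_2)$, if and only if (4) holds for smooth pairs and for closed pairs. In the localic setting, (4) for a closed pair is equivalent to its direct image form*

$$(f_1\times f_2)_*\rho\circ\bar m_2\circ(\bar\theta\boxtimes_2\bar\theta)=\bar\theta\circ R\bar m_1\circ\rho. \tag{5}$$

Parts (a) and (b) are Terenzi's first theorem in Case I and his second in Case II. Part (c) is his third: a skeleton on $R$ is a single family $\rho$ satisfying (4) for smooth and for closed pairs, and a core on $R$ uses (5) for the closed pairs instead.

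## 3. Gluing ordinary functors

**Lemma 1.** *Consider a base satisfying (H1)–(H3). Let $\sigma$ and $\tau$ be functors from its smooth and closed subcategories to a category $\mathcal E$, agreeing on objects. The following are equivalent.*

*(i) They extend to a functor $\Phi$ on the whole base.*

*(ii) $\tau(z)\sigma(q)=\sigma(p)\tau(h)$ for every mixed square.*

*(iii) This equation holds for the mixed squares that are Cartesian or have $z=\mathrm{id}$.*

*The extension is unique, and is given by $\Phi(pt)=\sigma(p)\tau(t)$.*

*Proof.* Uniqueness follows from (H3), and (i)⇒(iii) is clear.

(iii)⇒(ii). Given a mixed square, form the Cartesian square $zp'=pz'$, which is mixed by (H1). The induced map $i:Q\to Z\times_SP$ satisfies $p'i=q$ and $z'i=h$, so it is closed by (H2). Hence

$$\tau(z)\sigma(q)=\tau(z)\sigma(p')\tau(i)=\sigma(p)\tau(z')\tau(i)=\sigma(p)\tau(h).$$

(ii)⇒(i). Take two factorizations $p_1t_1=p_2t_2$. The projections $\pi_1,\pi_2$ from the fibre product of $p_1$ and $p_2$ are smooth by (H1), and $t=(t_1,t_2)$ is closed by (H2). The mixed square $t_j\circ\mathrm{id}=\pi_jt$ gives

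$$\sigma(p_j)\tau(t_j)=\sigma(p_j\pi_j)\tau(t),$$

which is independent of $j$. So $\Phi$ is well defined, and it extends $\sigma$ and $\tau$.

For composable $f=pt$ and $g=qs$, factor $sp=lh$ with $h$ closed and $l$ smooth. Then

$$\Phi(g)\Phi(f)=\sigma(q)\tau(s)\sigma(p)\tau(t)=\sigma(ql)\tau(ht)=\Phi(gf).\qquad\square$$

## 4. Rules, and the proof of (a)

Let $f:T\to S$, $A\in M(S)$ and $B\in M(T)$. An *$f$-map* $A\to B$ is a morphism $f^*A\to B$. A $g$-map $a$ followed by an $f$-map $b$ is the $gf$-map $ba$ represented by $b\circ f^*a$. This defines the usual total category $\int M$. Its morphisms inside a fibre are called *vertical*.

Let $\iota_f:A\to f^*A$ be the $f$-map represented by the identity. If $f_*$ exists, let $\kappa_f:f_*B\to B$ be the $f$-map represented by $\epsilon$. Every $f$-map is uniquely $x\iota_f$ with $x$ vertical. If $f_*$ exists, it is also uniquely $\kappa_fy$ with $y$ vertical. For vertical $x$, the definitions give

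$$
\begin{aligned}
\iota_f\,x&=(f^*x)\,\iota_f, &\qquad \iota_f&=\kappa_f\,\eta, &\qquad \iota_{gf}&=\iota_f\,\iota_g,\\
x\,\kappa_f&=\kappa_f\,(f_*x), & \kappa_f&=\epsilon\,\iota_f, & \kappa_{gf}&=\kappa_f\,\kappa_g.
\end{aligned}\tag{6}
$$

The last column characterizes the suppressed canonical isomorphisms. We use the same notation in $N$.

A *rule over $f$* is a function $\varphi$ sending each $f$-map $a:A\to B$ of $M$ to an $f$-map $\varphi(a):FA\to FB$ of $N$, such that

$$\varphi(xay)=(Fx)\,\varphi(a)\,(Fy)\qquad\text{for vertical }x,y.$$

In the next lemma, assertions about $\bar\theta$ apply whenever the right adjoints in them exist. No transformation is assumed invertible.

**Lemma 2.**

*(i) The equations*

$$\varphi(\iota_f)=\theta_f\,\iota_f,\qquad \varphi(\kappa_f)=\kappa_f\,\bar\theta_f \tag{7}$$

*put rules over $f$ in bijection with natural transformations $\theta_f:f^*F\to Ff^*$, and also with natural transformations $\bar\theta_f:Ff_*\to f_*F$. The two transformations of a rule are mates.*

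*(ii) Given rules $\varphi_g,\varphi_f$ over composable $g,f$, there is a unique rule $\varphi_g*\varphi_f$ over $gf$ with*

$$(\varphi_g*\varphi_f)(ba)=\varphi_f(b)\,\varphi_g(a) \tag{8}$$

*for every $g$-map $a$ followed by an $f$-map $b$. Its transformations are the right-hand sides of (1) and (2).*

*(iii) Given rules over the sides of a mixed square, each of (E) and (C′) is equivalent to $\varphi_z*\varphi_q=\varphi_p*\varphi_h$.*

*Proof.* (i) Applying $\varphi$ to the first column of (6) shows that $\theta_f$ and $\bar\theta_f$ are natural. Conversely, a natural $\theta_f$ comes from exactly one rule, namely $x\iota_f\mapsto(Fx)\,\theta_f\,\iota_f$. A natural $\bar\theta_f$ comes from exactly one rule, namely $\kappa_fy\mapsto\kappa_f\,\bar\theta_f\,(Fy)$.

Applying $\varphi$ to the second column of (6) gives

$$\kappa_f\,\bar\theta_f=(F\epsilon)\,\theta_f\,\iota_f,\qquad \theta_f\,\iota_f=\kappa_f\,\bar\theta_f\,(F\eta).$$

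By (6), these are the equations (3).

(ii) A $gf$-map $c$ is $c'\iota_g$ for a unique $f$-map $c'$, so we must send it to $\varphi_f(c')\varphi_g(\iota_g)$. If $c=ba$ and $a=x\iota_g$, then $c'=bx$. The value is therefore

$$\varphi_f(b)\,(Fx)\,\varphi_g(\iota_g)=\varphi_f(b)\,\varphi_g(a).$$

This proves (8), which in turn shows that $\varphi_g*\varphi_f$ is a rule. Its values on $\iota_{gf}$ and $\kappa_{gf}$ are

$$\theta_f\,\iota_f\,\theta_g\,\iota_g=(\theta_f\circ f^*\theta_g)\,\iota_{gf},\qquad
\kappa_f\,\bar\theta_f\,\kappa_g\,\bar\theta_g=\kappa_{gf}\,(g_*\bar\theta_f\circ\bar\theta_g).$$

(iii) The claim about (E) follows from (i) and (ii).

Every $zq$-map is a $z$-map followed by a $q$-map, so it has the form $x\,\iota_q\kappa_z\,y$ with $x,y$ vertical. Thus two rules over $zq$ agree exactly when they agree on the maps $\iota_q\kappa_z$. The definition of $\beta$ says that $\iota_q\kappa_z=\kappa_h\beta\iota_p$. Using this in $N$ for the first line below, and in $M$ for the second, we get

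$$
\begin{aligned}
(\varphi_z*\varphi_q)(\iota_q\kappa_z)&=\theta_q\,\iota_q\kappa_z\,\bar\theta_z
&&=\kappa_h\,(h_*\theta_q\circ\beta\circ p^*\bar\theta_z)\,\iota_p,\\
(\varphi_p*\varphi_h)(\iota_q\kappa_z)&=\varphi_h(\kappa_h)\,(F\beta)\,\varphi_p(\iota_p)
&&=\kappa_h\,(\bar\theta_h\circ F\beta\circ\theta_p)\,\iota_p.
\end{aligned}
$$

For vertical $v$, the map $\kappa_hv\iota_p$ is represented by the adjoint transpose $\epsilon\circ h^*v$, so it determines $v$. Hence the two lines agree exactly when (C′) holds. $\square$

Let $\mathcal E$ be the category with the same objects as the base, whose morphisms are pairs $(f,\varphi)$ with $\varphi$ a rule over $f$, composed by $*$. Composition is associative by (8), and the rules $x\mapsto Fx$ are the identities.

A *lift* of a subcategory of the base is a functor to $\mathcal E$ of the form $f\mapsto(f,\varphi_f)$. Lemma 2(i),(ii) gives a dictionary:

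- Structures, smooth structures and closed structures are the lifts of the corresponding categories with all $\theta_f$ invertible.
- Direct structures are the lifts of the closed subcategory with all $\bar\theta_z$ invertible.

Preservation of identities is automatic here: (1) or (2) makes $\theta_{\mathrm{id}}$ or $\bar\theta_{\mathrm{id}}$ an invertible idempotent.

**Proof of (a).** By Lemma 2(iii), a skeleton is a pair of lifts $\sigma,\tau$, with all $\theta$ invertible, satisfying Lemma 1(ii). So every structure restricts to a skeleton, and every skeleton extends to a unique functor $\Phi$. The morphism $\Phi(pt)=\sigma(p)\tau(t)$ lies over $pt$, and its transformation $\theta_t\circ t^*\theta_p$ is invertible. Thus $\Phi$ is a structure. $\square$

## 5. Invertibility, and the proof of (b)

**Lemma 3.** *In the localic setting, in Case I or II, suppose that $F$ has an adjointable smooth structure. For any lift of the closed subcategory, all $\theta_z$ are invertible if and only if all $\bar\theta_z$ are.*

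*Proof.* Let $z:Z\to S$ be closed in $\mathcal S$, with complement $u:U\to S$. Applying (L1) and (L2) to $Z\times_SU=\emptyset$ gives $z^*u_\#=0$, and hence $u^*z_*=0$ by adjunction. Applying (L2) to $U\times_SU=U$ shows that the unit $\mathrm{id}\to u^*u_\#$ is invertible. Therefore

$$z^*C=0\quad\Longrightarrow\quad u_\#u^*C\xrightarrow{\ \sim\ }C, \tag{9}$$

because this counit becomes invertible under both $z^*$ and $u^*$.

*Case I.* By (3),

$$\epsilon\circ z^*\bar\theta_z=F\epsilon\circ\theta_z:\ z^*Fz_*B\longrightarrow FB,$$

and both counits are invertible by (L3). Also, $u^*\bar\theta_z$ is a map between zero objects, since $u^*Fz_*\cong Fu^*z_*=0$ and $u^*z_*F=0$. So, by (L4), $\bar\theta_z$ is invertible at $B$ exactly when $\theta_z$ is invertible at $z_*B$.

It remains to show that invertibility of $\theta_z$ on the image of $z_*$ implies invertibility at every $A$. Let $C$ be a cone of $\eta:A\to z_*z^*A$. By (L3), $z^*\eta$ is invertible, so $z^*C=0$. Then (9) and adjointability give

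$$z^*FC\cong z^*Fu_\#u^*C\cong z^*u_\#Fu^*C=0.$$

Thus both $z^*F$ and $Fz^*$ invert $\eta$. By naturality, $\theta_z$ is invertible at $A$ if it is invertible at $z_*z^*A$.

*Case II.* Every closed pair is a composite $(z_1,\mathrm{id})(\mathrm{id},z_2)$. By (1), (2) and symmetry, it suffices to treat a pair $(z,\mathrm{id}_Y)$.

The smooth monomorphism $u\times Y$ is a complement of $z\times Y$. Indeed, the pullback of $z\times Y$ along $T\to S\times Y$ is the pullback of $z$ along $T\to S$. It is $\emptyset$ exactly when $T\to S$ factors through $u$, that is, when $T\to S\times Y$ factors through $u\times Y$.

Now fix $D\in H(Y)$. The argument of Case I applies word for word to the exact functors $F=-\boxtimes D$, with $z\times Y$ and $u\times Y$ in place of $z$ and $u$ on the target side. The two isomorphisms it needs are $(u\times Y)^*F\cong Fu^*$ and $(u\times Y)_\#F\cong Fu_\#$. Both are supplied by the adjointable smooth structure at $(u,\mathrm{id}_Y)$. $\square$

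**Proof of (b).** Fix an adjointable smooth structure. By the dictionary and Lemma 3, closed structures and direct structures are the same lifts, and they correspond by taking mates. By Lemma 2(iii), conditions (C′) and (T) together are condition (iii) of Lemma 1. They are therefore equivalent to condition (ii) of that lemma, which is the skeleton condition. So cores correspond bijectively to skeleta with adjointable smooth part. Now apply (a). $\square$

## 6. Proof of (c)

By (8), the rules of a structure assemble into a functor of total categories. So $R$ gives a functor $\int H_1\to\int H_2$, and $\boxtimes_j$ gives a functor $\int H_j\times\int H_j\to\int H_j$. Consider the functors

$$G=\boxtimes_2\circ(R\times R),\qquad G'=R\circ\boxtimes_1.$$

By assumption, the naturality equation $\rho\,G(a)=G'(a)\,\rho$ holds for vertical $a$. The arrows $a$ for which it holds are closed under composition.

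Fix a pair $f=(f_1,f_2)$. Every $f$-map has the form $x\iota_f$, so naturality for all $f$-maps is equivalent to naturality for the $\iota_f$. If $f_*$ exists, it is likewise equivalent to naturality for the $\kappa_f$. By (7),

$$
\begin{aligned}
G(\iota_f)&=(\theta\boxtimes_2\theta)\,m_2^{-1}\,\iota, &\qquad G'(\iota_f)&=(Rm_1)^{-1}\,\theta\,\iota,\\
G(\kappa_f)&=\kappa\,\bar m_2\,(\bar\theta\boxtimes_2\bar\theta), & G'(\kappa_f)&=\kappa\,\bar\theta\,(R\bar m_1).
\end{aligned}
$$

Here $\iota$ and $\kappa$ lie over $f_1\times f_2$, and the second row concerns closed pairs in the localic setting. By (6), naturality for the $\iota_f$ is equation (4), and naturality for the $\kappa_f$ is equation (5). So (4) and (5) are equivalent.

Finally, factor any pair as $f=pt$, with $t$ a closed pair and $p$ a smooth pair. Since $\iota_f=\iota_t\iota_p$, equation (4) for $p$ and for $t$ implies it for $f$. $\square$

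## 7. Comparison of conventions

**Products of closed morphisms.** The definition of a tensor core [Te1, Definition 5.2] uses $(z_1\times z_2)_*$ as part of a tensor structure over the closed subcategory. It thus presupposes that $z_1\times z_2$ is closed. We made this explicit, and used it only in the localic tensor statements.

**Shifts.** In the triangulated setting one may require the natural isomorphisms to commute with shifts, in each variable separately for $\boxtimes$; see [Te2]. Our bijections preserve this requirement. They are given by (1) and (3), and the units and counits commute with shifts when the adjoints carry their canonical shift isomorphisms.

**Adjointability in tensor cores.** We require the smooth part of every core to be adjointable. Terenzi requires this for morphisms [Te1, Definition 3.9], and assumes it in the tensor theorem as stated in his introduction. The clause is missing from the printed Definition 5.2. It must be understood there, because otherwise Theorem 5.3 is false, as the following example shows.

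Let $\mathcal S$ be a small model of the category of countable sets, with all maps smooth and the injections closed. Let $H(S)=D(\mathbb Q)^S$. This is localic: $p_\#$ is the direct sum over fibres, and $z_*$ is extension by zero. Put

$$(A\boxtimes B)_{s,t}=(A_s\otimes B_t)^{\mathbb N}.$$

This is exact in each variable, and commutes with all inverse images and with extension by zero. By Lemma 2, it satisfies every condition on a core other than adjointability. Adjointability fails for $\mathbb N\to *$, because $\bigoplus_{\mathbb N}\mathbb Q^{\mathbb N}\to(\bigoplus_{\mathbb N}\mathbb Q)^{\mathbb N}$ is not surjective. So these data have no localic extension.
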